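\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bm}{\mathbf m}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title{Polynomial Hamiltonian structure of the Schlesinger systems with multiple exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

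\begin{document}
\maketitle

\begin{abstract}
We study which Schlesinger systems are canonical Hamiltonian systems with polynomial Hamiltonians, in as many variables as there are accessory parameters. The answer is governed by the greatest common divisor $h$ of the multiplicities of the exponents. Under an inequality that fails for only finitely many spectral types in each rank, we express the residues as polynomials in canonical $h\times h$ matrix variables. For $h=1$ this gives a polynomial Hamiltonian system with the Painlev\'e property. For $h\geq2$, and without the inequality, we prove that no scalar canonical coordinates make the invariants of the residues polynomial, except possibly in dimension ten. Under the inequality the ten-dimensional exception does occur.
\end{abstract}

\section{Introduction}

The sixth Painlev\'e equation and the Garnier system have Hamiltonians that are polynomials in the canonical variables \cite{ko}. Tsuda \cite{tsu} obtained such Hamiltonians for the Schlesinger systems that arise from the UC hierarchy, and he asked for a polynomial Hamiltonian form, with the Painlev\'e property, of the general Schlesinger system. In this paper we take up the question for exponents of arbitrary multiplicities. We shall see that the answer is sometimes negative, and that in each rank it is decided by a greatest common divisor, up to finitely many spectral types.

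Let us fix the setting. Consider an $L\times L$ Fuchsian system
\begin{equation}\label{eq:fuchs}
\frac{\partial\Phi}{\partial z}=\sum_{i=0}^n\frac{A_i}{z-u_i}\Phi,\qquad \sum_{i=0}^nA_i=0 .
\end{equation}
Each $A_i$ lies in a conjugacy class $\cO_i$ of non-scalar diagonalizable matrices, with distinct eigenvalues (the {\it exponents}) $\lambda_{i,j}$ of multiplicities $m_{i,j}$. The Fuchs relation $\sum m_{i,j}\lambda_{i,j}=0$ is assumed. The tuple of partitions $\bm=(m_{i,j})$ is the {\it spectral type}. The Schlesinger system is the Hamiltonian system on $\prod\cO_i$, endowed with the Kirillov--Kostant form $\omega$, whose Hamiltonians are
\begin{equation}\label{eq:K}
K_i=\sum_{j\ne i}\frac{\tr(A_iA_j)}{u_i-u_j}.
\end{equation}
Let $\cA\subset\prod\cO_i$ be defined by $\sum A_i=0$, and let $\cM$ be its affine quotient by $GL_L$. The irreducible systems form a principal $PGL_L$-bundle $\cA^\irr\to\cM^\irr$ over a symplectic manifold of dimension
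\[
2d=(n-1)L^2-\sum_{i,j}{m_{i,j}}^2+2,
\]
the number of accessory parameters. Put $h=\gcd(m_{i,j})$. If $2d_0$ is the corresponding number for $\bm/h$, then $d=1+h^2(d_0-1)$.

Additions and middle convolutions preserve the deformation equation \cite{hf}, and they reduce a non-rigid irreducible system to one of {\it basic} type \cite{cb03,osh}. This means that
\begin{equation}\label{eq:basic}
\sum_{i=0}^n\bigl(L-\max_jm_{i,j}\bigr)\geq2L .
\end{equation}
We always assume (\ref{eq:basic}). We also assume $d_0\geq2$ if $h\geq2$, since otherwise no irreducible system exists. We call the exponents {\it generic} if the following holds: whenever integers $0\le m'_{i,j}\le m_{i,j}$ have $\sum_jm'_{i,j}$ independent of $i$ and $\sum m'_{i,j}\lambda_{i,j}\in\mathbb Z$, they are proportional to $\bm$. For generic exponents, $\cA$ is an irreducible variety and $\cA^\irr$ is dense in it; see \cite[Theorem~1.2]{cb01} and \cite{cb03}.

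\begin{dfn}\label{dfn:form}
A {\it polynomial Hamiltonian form} is a birational symplectic map $\phi_u$ from $(\C^{2d},\sum dp_\alpha\wedge dq_\alpha)$ to $\cM$, depending rationally on $u$, that transforms the Schlesinger system into a Hamiltonian system with Hamiltonians polynomial in $(q,p)$. The form is {\it regular} if the traces of all products of the $A_i$ are polynomials in $(q,p)$.
\end{dfn}

A form is regular, in particular, when the residues themselves are polynomial in $(q,p)$, as they are in \cite{tsu}.

Let $a_i$ be the largest sum of some of the multiplicities $m_{i,1},m_{i,2},\ldots$ that does not exceed $L/2$. Our existence theorem assumes the following strengthening of (\ref{eq:basic}):
\begin{equation}\label{eq:star}
\sum_{i=0}^na_i\geq2L .
\end{equation}
For generic exponents the results are these.
\begin{enumerate}
\item[(I)] If (\ref{eq:star}) holds, the Schlesinger system is a polynomial Hamiltonian system in $d_0$ canonical pairs of $h\times h$ matrices. If moreover $h=1$, this is a regular polynomial Hamiltonian form with the Painlev\'e property (Theorem~\ref{thm:main}).
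\item[(II)] If $h\geq2$, there is no regular polynomial Hamiltonian form unless $h=d_0=2$. Moreover, every polynomial system birationally equivalent to the Schlesinger system has an invariant hypersurface (Theorem~\ref{thm:no}).
\item[(III)] If (\ref{eq:star}) holds and $h=d_0=2$, a regular form exists (Proposition~\ref{prop:ten}).
\end{enumerate}
Therefore {\it under {\rm(\ref{eq:star})}, a regular polynomial Hamiltonian form exists if and only if $h=1$ or $h=d_0=2$}.

The inequality (\ref{eq:star}) holds in each of the following cases.
\begin{itemize}
\item There are at least $2L$ poles, since $a_i\geq1$. Thus only finitely many spectral types of a given rank violate (\ref{eq:star}).
\item Every pole has an exponent of multiplicity at least $L/2$, since (\ref{eq:star}) then coincides with (\ref{eq:basic}). This includes all basic types with two exponents at each pole.
\item At least six poles have no multiplicity greater than $L/2$, since $a_i\geq L/3$ at such a pole.
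\end{itemize}
No exponent is required to be simple. For instance, (I) gives a scalar polynomial form for the type $(15,15)^2,(20,10),(18,12)^2$. On the other hand, (II) excludes a regular form for $(2,2)^6$, for $(3,3)^5$, and for three times any of Tsuda's types other than that of the sixth Painlev\'e equation.

Two things are not settled here. We do not treat the types with $h=1$ that violate (\ref{eq:star}), apart from Remark~\ref{rem:weak}. For $h\geq2$ we do not exclude non-regular forms; we prove only that they have an invariant hypersurface.

Let us compare this with earlier work. Polynomial Hamiltonians were found type by type in phase dimension four by Sakai \cite{sak}, and in dimension six by Suzuki \cite{suz}. Matrix variables occur in the matrix Painlev\'e systems \cite{kaw}. When all exponents are simple, Dubrovin and Mazzocco \cite{dm} gave Darboux coordinates with rational Hamiltonians, and Babich \cite{bab} identified an open part of $\cM$ with a product of coadjoint orbits. For arbitrary types, Schofield's theorem \cite{sch} shows that the moduli space of the eigenspace flags is birational to the space of $d_0$-tuples of $h\times h$ matrices up to conjugation. For $h=1$ this yields rational Darboux coordinates, but it gives no control of the denominators, which is the difficulty in (I). The cases $h=1$ and $h=d_0=2$ are also exactly those in which $\cM$ has a projective symplectic resolution, by a theorem of Bellamy and Schedler \cite{bs}.

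In the next section we develop a Euclidean algorithm that produces open affine cells in problems of linear algebra. In Sect.~\ref{sect:leg} we change the polarization of the phase space by a Legendre transformation, which makes the algorithm applicable. Section~\ref{sect:ham} contains the construction of the canonical variables. In Sect.~\ref{sect:no} we derive the obstruction for $h\geq2$ from a Brauer class. The appendix deals with the case $h=d_0=2$.

\section{Method for generating affine cells}\label{sect:cell}

We describe quotient stacks by the linear algebra data that they classify. For $g,\nu\geq1$ let
\[
\fC_{g,\nu}=[\Mat_g^{\,\nu}/GL_g]
\]
be the stack of $g$-dimensional vector spaces $E$ with $\nu$ endomorphisms $Q_1,\ldots,Q_\nu$.

\begin{dfn}
A {\it cell of level $g$} in a stack is an open substack identified with some $\fC_{g,\nu}$. A vector bundle is {\it free} on the cell if it is isomorphic there to $E^{\oplus m}$ for some $m\geq0$. Given a morphism of stacks, a cell of the source {\it lies over} a cell of the target if it maps into that cell and free bundles pull back to free bundles.
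\end{dfn}

Coherent sheaves on $\fC_{g,\nu}$ have no higher cohomology, because $\Mat_g^{\,\nu}$ is affine and $GL_g$ is reductive. Hence extensions split and torsors under vector bundles are trivial. Since $\Hom(E,E)=\Mat_g$, we get the following rule, which we use constantly.

\begin{lemma}\label{lem:torsor}
On a cell, an extension of free bundles is split and free. If a vector bundle is filtered by bundles $\Hom(F,F')$ with $F$ and $F'$ free, then any torsor under it is a cell of the same level, lying over the given one. \qed
\end{lemma}

Let $s,t\geq0$ and $s+t>0$. Consider pairs $T^+\subset T$ with $\dim T^+=s$ and $\dim T^-=t$, where $T^-=T/T^+$. We introduce three stacks of such pairs with additional maps:
\begin{align*}
\mathfrak V(s,t)&:\quad y:T\to T^-;\\
\mathfrak W(s,t)&:\quad y:T\to T^-\ \text{ and }\ x:T^+\to T;\\
\mathfrak P(s,t)&:\quad x:T\to T .
\end{align*}
Suppose $0<s\le t$. On the open part of $\mathfrak V(s,t)$ where $y|_{T^+}$ is injective, put
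\begin{equation}\label{eq:step}
T_1=T^-,\qquad T_1^+=y(T^+),\qquad y_1:T_1\to T_1/T_1^+\ \text{ induced by $y$}.
\end{equation}
This identifies the open part with $\mathfrak V(s,t-s)$. Indeed, the inverse is given by
\[
T=\{(v,w)\in T_1\oplus T_1 : y_1v=w \bmod T_1^+\},\qquad T^+=0\oplus T_1^+,\qquad y(v,w)=w .
\]
Note that $T^+\cong T_1^+$, and that $T$ is an extension of $T_1$ by $T_1^+$.

\begin{lemma}\label{lem:euclid}
Each of $\mathfrak W(s,t)$ and $\mathfrak P(s,t)$ has a cell of level $\gcd(s,t)$ on which $T^+$ and $T^-$ are free.
\end{lemma}

\begin{proof}
If $st=0$, both stacks are $\fC_{s+t,1}$. Passing to dual spaces exchanges $s$ and $t$; in $\mathfrak W$ it also exchanges $x$ and $y$. Transposition is an automorphism of $\fC_{g,\nu}$ that exchanges $E$ and $E^*$. We may therefore assume $0<s\le t$ and use induction on $s+t$.

For $\mathfrak W$, apply (\ref{eq:step}) and let $x_1:T_1^+\cong T^+\to T\to T_1$ be induced by $x$. Given $x_1$, the choice of $x$ is a torsor under $\End T^+$. So an open part of $\mathfrak W(s,t)$ is such a torsor over $\mathfrak W(s,t-s)$, and Lemma~\ref{lem:torsor} applies.

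For $\mathfrak P$, let $\mathfrak P'(s,t)$ be the stack in which $x$ is given only modulo $\Hom(T^-,T^+)$. By Lemma~\ref{lem:torsor} it suffices to treat $\mathfrak P'$, for which the initial case and the duality are as above. Choose a splitting of $T$. The data are then three blocks $x_\pm\in\End T^\pm$ and $\xi:T^+\to T^-$, and a change of splitting $\varphi:T^-\to T^+$ acts by
\[
(x_+,x_-,\xi)\mapsto(x_++\varphi\xi,\ x_--\xi\varphi,\ \xi).
\]
Where $\xi$ is injective we can arrange $x_+=0$. The remaining $\varphi$ are those vanishing on $\xi(T^+)$. They translate $x_-$ freely through $\Hom(T^-/\xi(T^+),\xi(T^+))$. This open part is thus $\mathfrak P'(s,t-s)$ for the pair $\xi(T^+)\subset T^-$.
\end{proof}

The step for $\mathfrak P'$ is the classical reduction used to compute the index of a parabolic subalgebra; cf.\ \cite{dk}. It allows us to add a subspace of any dimension to a cell, in general position with respect to a given quotient.

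\begin{lemma}\label{lem:grass}
Let $F\to F'$ be a surjection of free bundles with free kernel on a cell of level $g$. The bundle of $m$-dimensional subspaces $U\subset F$ has a cell of level $\gcd(g,m)$, lying over the given one, on which
\begin{enumerate}
\item[\rm(i)] $U$ and $F/U$ are free;
\item[\rm(ii)] $U\to F'$ is either injective with free cokernel or surjective with free kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=E_1\oplus E_2\oplus\cdots$ with $E_\alpha\cong E$, in such a way that $F'=E_1\oplus\cdots\oplus E_l$. Let $m=kg+s$ with $0\le s<g$. If $s=0$, take the graphs over $E_1\oplus\cdots\oplus E_k$.

If $s>0$, consider the $U$ that project onto $E_1\oplus\cdots\oplus E_k$ and inject into $E_1\oplus\cdots\oplus E_{k+1}$. Such a $U$ amounts to three successive choices:
\begin{itemize}
\item an $s$-dimensional subspace $E^+\subset E_{k+1}$;
\item a map $E_1\oplus\cdots\oplus E_k\to E_{k+1}/E^+$, whose graph pulls back to an extension $\bar U\subset E_1\oplus\cdots\oplus E_{k+1}$ of $E^{\oplus k}$ by $E^+$;
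\item a map $\bar U\to E_{k+2}\oplus\cdots$.
\end{itemize}
The triple $(E,E^+,Q_1)$ is a point of $\mathfrak P(s,g-s)$. Take the cell of Lemma~\ref{lem:euclid} for it, and add $Q_2,\ldots,Q_\nu$ and the two maps by Lemma~\ref{lem:torsor}. The map $U\to F'$ is surjective if $l\le k$ and injective if $l>k$. Every bundle in the statement is filtered by copies of $E^+$ and $E/E^+$, hence is free.
\end{proof}

\section{Legendre transformation of the phase space}\label{sect:leg}

We first recall how the phase space is built from flags. Order the exponents at each pole. A matrix $A_i\in\cO_i$ then determines an invariant flag $F_{i,\bullet}$ in $V=\C^L$, on whose $j$th graded piece it acts by $\lambda_{i,j}$. Let $Y$ be the product of the $n+1$ flag varieties, and put $\mathcal L_{i,j}=\det\gr_jF_i$.

Let $X$ be any smooth $G$-variety with equivariant line bundles $\mathcal L_{i,j}$, and let $\widetilde X$ be the associated principal bundle under a torus $\mathbb T$. We write $T^*_\lambda[X/G]$ for the Hamiltonian reduction of $T^*\widetilde X$ by $G\times\mathbb T$ at the level $(0,\lambda)$, taken as a quotient stack. By reduction in stages, it depends only on $[X/G]$ and the line bundles. An open substack of $[X/G]$ gives an open substack of it. The usual description of a semisimple orbit as a twisted cotangent bundle of its flag variety gives
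\begin{equation}\label{eq:twisted}
[\cA/GL_L]=T^*_\lambda[Y/GL_L].
\end{equation}

Number the poles so that $a:=a_0$ is the largest of the $a_i$. Order the exponents so that $F_{0,\bullet}$ contains a subspace $R$ of dimension $L-a$, and so that $F_{i,\bullet}$ contains a subspace of dimension $a_i$ for $i\geq1$. By the maximality of $a_i$, the next member of $F_{i,\bullet}$ has dimension greater than $a$. Put $S=V/R$, so that $\dim S=a$.

We restrict ourselves to the open set where all members of $F_{1,\bullet},\ldots,F_{n,\bullet}$ are transversal to $R$. Every pole then induces a flag in $R$ and a flag in $S$. For $i\geq1$, the members of dimension at most $a_i$ inject into $S$; let $U_i\subset S$ be the image of the largest one. The other members map onto $S$; let $R_i$ be the intersection of the smallest one with $R$.

Let $\mathcal B$ be the variety of all these flags in $R$ and $S$, subject to $U_1+\cdots+U_n=S$. Define $\mathfrak Y$ to be the stack of data
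\begin{equation}\label{eq:Y}
\begin{gathered}
(R,\ S,\ \text{a point of }\mathcal B,\ \beta_1,\ldots,\beta_n),\\
\beta_i\in\Hom(R,S),\qquad \beta_i(R_i)\subset U_i,\qquad \sum_{i=1}^n\beta_i=0 .
\end{gathered}
\end{equation}
It carries the line bundles $\mathcal L_{i,j}=\det\gr_j^{(i)}R\otimes\det\gr_j^{(i)}S$, where $\gr^{(i)}$ refers to the filtrations induced by $F_{i,\bullet}$.

\begin{prop}\label{prop:leg}
The stack $T^*_\lambda\mathfrak Y$ is isomorphic, compatibly with the symplectic forms, to an open substack of $[\cA/GL_L]$. On it, $V$ is an extension of $S$ by $R$.
\end{prop}

\begin{proof}
Fix $R$ and a splitting $V=R\oplus S$. The stabilizer of $R$ is $G'\ltimes\fn$, where $G'=GL(R)\times GL(S)$ and $\fn=\Hom(S,R)$. The group $\fn$ fixes $F_{0,\bullet}$.

For $i\geq1$, a transversal flag with prescribed induced flags is given by a map $U_i\to R$ and a compatible map $S\to R/R_i$. These flags thus form the vector space $\fn/\fn_i$, where $\fn_i=\Hom(S/U_i,R_i)$, and $\fn$ acts on it by translations. Over $\mathcal B$ we have $\bigcap\fn_i=0$. Hence an open part of $[Y/GL_L]$ is $[\mathcal E/G']$, where
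\[
\mathcal E=\Bigl(\bigoplus_{i=1}^n\fn/\fn_i\Bigr)\Big/\fn
\]
is an equivariant vector bundle over $\mathcal B$. The $\mathcal L_{i,j}$ are pulled back from $\mathcal B$. Under the trace pairing we have $\fn_i^\perp=\{\beta:\beta(R_i)\subset U_i\}$, so that $[\mathcal E^*/G']=\mathfrak Y$.

For any vector bundle there is a canonical symplectic isomorphism $T^*\mathcal E\cong T^*\mathcal E^*$ over the base. In a local trivialization it sends a fibre coordinate and its momentum $(\varphi,\beta)$ to $(\beta,-\varphi)$. It is equivariant. It preserves the moment maps, because the Liouville forms differ by the differential of the invariant function $\langle\beta,\varphi\rangle$. Apply it to the pull-back of $\mathcal E$ to $\widetilde{\mathcal B}$, reduce by $G'\times\mathbb T$, and use (\ref{eq:twisted}).
\end{proof}

Concretely, $\beta_i$ is the block of $A_i$ that maps $R$ to $S$, up to a common sign. For $L=2$ this choice of position variables is the one given by the apparent singularities; cf.\ \cite{ls}.

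\section{Polynomial Hamiltonian structure}\label{sect:ham}

Assume (\ref{eq:star}). We are going to find a cell in $\mathfrak Y$. Write
\[
L-a=ka+b,\qquad k\geq1,\qquad 0\le b<a .
\]
Since $L\geq2a+b$, the inequality (\ref{eq:star}) implies $\sum_{i\geq0}a_i\geq L+2a+b$, that is,
\begin{equation}\label{eq:need}
\sum_{i=1}^na_i\geq(k+2)a+2b .
\end{equation}
Fix distinct complex numbers $c_1,\ldots,c_n$, unrelated to the poles, and put
\[
\eta_l=\sum_{i=1}^n{c_i}^l\beta_i\in\Hom(R,S).
\]
We shall normalize $\eta_1,\ldots,\eta_{k+1}$ and a part of $\eta_{k+2}$ first, and choose the flags afterwards. For the moment we regard the $\eta_l$ as independent variables.

\begin{lemma}\label{lem:core}
On a non-empty open substack of the stack of data $(R,S,\eta_1,\ldots,\eta_{k+1})$ there is a quotient bundle $S\to T$ of rank $e\le2b$ with the following property. The stack $\mathfrak K$ obtained by adding a map $\bar\eta:R\to T$ has a cell of level $\gcd(a,L)$ on which $R$, $S$, $T$ and $S'=\ker(S\to T)$ are free.
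\end{lemma}

\begin{proof}
If $b=0$, require $(\eta_1,\ldots,\eta_k):R\to S^{\oplus k}$ to be bijective, and put $T=0$. The components of $\eta_{k+1}$ identify $\mathfrak K$ with $\fC_{a,k}$, where $E=S$.

Let $b>0$. Require $(\eta_1,\ldots,\eta_k)$ to be surjective, and $\eta_{k+1}$ to be injective on its kernel $R^+$. Put $S^+=\eta_{k+1}(R^+)$; its dimension is $b$. The map $(\eta_1,\ldots,\eta_{k+1})$ identifies $R$ with
\[
\Bigl\{(s_1,\ldots,s_{k+1})\in S^{\oplus(k+1)} : \sum_{l=1}^ky^{(l)}s_l=s_{k+1}\bmod S^+\Bigr\}
\]
for unique maps $y^{(l)}:S\to S/S^+$. So our open substack is the stack of data $(S,S^+,y^{(1)},\ldots,y^{(k)})$.

Apply the step (\ref{eq:step}) to $(S,S^+,y^{(1)})\in\mathfrak V(b,a-b)$, and repeat it as long as the dimensions allow. This identifies an open part of $\mathfrak V(b,a-b)$ with $\mathfrak V(b,b')$, where $b'$ is the remainder of $a$ modulo $b$. Let $(T,T^+,y)$ be the resulting triple. Then $T$ is a quotient of $S$ of rank $e=b+b'<2b$, and $T^+\cong S^+\cong R^+$. The kernel $S'$ is filtered by copies of $T^+$, and $S/S^+$ is filtered by $T^-$ and copies of $T^+$.

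Put $x=\bar\eta|_{R^+}$. Then $(T,T^+,y,x)$ is a point of $\mathfrak W(b,b')$. The remaining data of $\mathfrak K$ are $y^{(2)},\ldots,y^{(k)}$ and an extension of $x$ to $R$; the latter form a torsor under $\Hom(S^{\oplus k},T)$. We conclude by Lemmas~\ref{lem:euclid} and \ref{lem:torsor}, since $\gcd(b,b')=\gcd(a,L)$.
\end{proof}

Next we add the flags. They must be chosen so that the $\beta_i$ can realize any prescribed values of $\eta_1,\ldots,\eta_{k+1},\bar\eta$. This is an interpolation problem for the map
\[
\Psi:\bigoplus_{i=1}^nU_i\to S^{\oplus(k+2)}\oplus T,\qquad
(s_i)\mapsto\Bigl(\Bigl(\sum_i{c_i}^ls_i\Bigr)_{0\le l\le k+1},\ \sum_i{c_i}^{k+2}s_i\bmod S'\Bigr).
\]
We solve it one point at a time, keeping the degrees balanced, as is done in Hermite--Pad\'e approximation \cite{bl}.

\begin{lemma}\label{lem:flags}
Let $\mathfrak F\to\mathfrak K$ be the bundle of all flags in $R$ and $S$ of the types occurring in $\mathcal B$. It has a cell of level $h$, lying over that of $\mathfrak K$, on which all graded pieces of the flags are free and $\Psi$ is surjective with free kernel.
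\end{lemma}

\begin{proof}
Call a family $\cG$ of vector bundles on $\mathbb P^1$, parametrized by a cell, {\it balanced} if there is an exact sequence
\begin{equation}\label{eq:bal}
0\to F''(w+1)\to\cG\to F'(w)\to0
\end{equation}
with $F'$ and $F''$ free. Here $F(w)=F\otimes\cO_{\mathbb P^1}(w)$.

Let $\cG_0$ be the sheaf of $S$-valued functions of $z$ that are $O(z^{-k-3})$ at infinity and whose coefficient of $z^{-k-3}$ lies in $S'$. It is balanced, with $(F'',F',w)=(S',T,-k-4)$. Let $\cG_i$ be obtained from $\cG_{i-1}$ by allowing a simple pole at $c_i$ with residue in $U_i$.

We choose $U_1,U_2,\ldots$ in turn so that every $\cG_i$ is balanced. Suppose that $\cG_{i-1}$ fits into (\ref{eq:bal}). Its fibre at $c_i$ is $S$, so we get a surjection $S\to F'$ with kernel $F''$. Choose the cell for $U_i$ by Lemma~\ref{lem:grass}. If $U_i\to F'$ is injective, there is an exact sequence
\[
0\to F''(w+1)\to\cG_i\to U_i(w+1)\oplus(F'/U_i)(w)\to0 .
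\]
If $U_i\to F'$ is surjective with kernel $U'$, then $F''/U'\cong S/U_i$ is free, and there is an exact sequence
\[
0\to U'(w+2)\oplus(F''/U')(w+1)\to\cG_i\to F'(w+1)\to0 .
\]
In each case only two consecutive degrees occur and all coefficient bundles are free. Hence $\cG_i$ is balanced.

The global sections of $\cG_n$ are the functions $\sum s_i/(z-c_i)$ with $(s_i)\in\ker\Psi$. By (\ref{eq:need}), the Euler characteristic of $\cG_n$ on $\mathbb P^1$ is
\[
\chi=\sum_{i=1}^na_i-(k+2)a-e\geq0 .
\]
A balanced bundle with $\chi\geq0$ has no summand of degree less than $-1$. Thus $H^1(\cG_n)=0$, and $\ker\Psi=H^0(\cG_n)$ is free of rank $\chi$. Comparing ranks, we see that $\Psi$ is surjective.

Finally, add the other members of the flags one at a time by Lemma~\ref{lem:grass} with $F'=0$. The resulting level is the greatest common divisor of $a$, $L$ and the dimensions of all subspaces chosen. These dimensions are the partial sums of the multiplicities, some of them diminished by $a$ or by $L-a$. So the level is $h$.
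\end{proof}

We can now state the existence theorem. Put
\[
\mathcal N=\Bigl\{(Q,P)\in\Mat_h^{\,d_0}\times\Mat_h^{\,d_0} : \sum_{\alpha=1}^{d_0}[Q_\alpha,P_\alpha]=0\Bigr\},
\]
and embed $GL_h$ block-diagonally in $GL_L$.

\begin{thm}\label{thm:main}
Assume {\rm(\ref{eq:star})}. There is a $GL_h$-equivariant polynomial map
\[
\mathcal N\to\cA,\qquad (Q,P)\mapsto\bigl(A_0(Q,P),\ldots,A_n(Q,P)\bigr),
\]
independent of $u$, which induces an open immersion $GL_L\times^{GL_h}\mathcal N\to\cA$ and identifies the reduced symplectic form with $\sum\tr(dP_\alpha\wedge dQ_\alpha)$. On this open set the Schlesinger system is, up to conjugation, the Hamiltonian system with the polynomial Hamiltonians
\[
H_i=\sum_{j\ne i}\frac{\tr\bigl(A_i(Q,P)A_j(Q,P)\bigr)}{u_i-u_j}.
\]
If $h=1$, then $\mathcal N=\C^{2d}$, and every solution of
\[
\frac{\partial q_\alpha}{\partial u_i}=\frac{\partial H_i}{\partial p_\alpha},\qquad
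\frac{\partial p_\alpha}{\partial u_i}=-\frac{\partial H_i}{\partial q_\alpha}
\]
is meromorphic on the universal cover of $\{u: u_i\ne u_j \text{ for } i\neq j\}$. For generic exponents this is a regular polynomial Hamiltonian form.
\end{thm}

\begin{proof}
An open part of $\mathfrak Y$ maps to $\mathfrak F$: we retain the flags, the maps $\eta_1,\ldots,\eta_{k+1}$, and $\bar\eta=\eta_{k+2}\bmod S'$. On the cell of Lemma~\ref{lem:flags} we have $\sum U_i=S$, because $\Psi$ is surjective. The fibre over a point of this cell is therefore the set of all $(\beta_i)\in\bigoplus\fn_i^\perp$ that are sent to $(0,\eta_1,\ldots,\eta_{k+1},\bar\eta)$ by the linear map
\[
\bigoplus_{i=1}^n\fn_i^\perp\to\Hom\bigl(R,\ S^{\oplus(k+2)}\oplus T\bigr)
\]
given by the same formula as $\Psi$. This map is already surjective on the subbundle $\bigoplus\Hom(R,U_i)$. Its kernel is thus an extension of $\bigoplus\Hom(R/R_i,S/U_i)$ by $\Hom(R,\ker\Psi)$. By Lemma~\ref{lem:torsor}, the inverse image of the cell is a cell $\fC_{h,\nu}$ of $\mathfrak Y$. Comparing $\dim\mathfrak Y=\dim Y-L^2=d-1$ with $(\nu-1)h^2$, we get $\nu=d_0$.

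All graded pieces are free on this cell, so $\mathcal L_{i,j}\cong(\det E)^{m_{i,j}/h}$. The twisting therefore only shifts the moment map $\sum[Q_\alpha,P_\alpha]$ by a multiple of $\sum m_{i,j}\lambda_{i,j}$, which vanishes by the Fuchs relation. Hence $T^*_\lambda\fC_{h,d_0}=[\mathcal N/GL_h]$. By Proposition~\ref{prop:leg} this is an open substack of $[\cA/GL_L]$.

On it, $V$ is an extension of $S$ by $R$. Since $\mathcal N$ is affine, $V\cong E^{\oplus L/h}$ equivariantly. In this trivialization the $A_i$ are polynomial matrices. The construction does not involve $u$, so the Hamiltonians are the pull-backs of (\ref{eq:K}).

Let $h=1$. The open set is then $PGL_L\times\C^{2d}$, and $q_\alpha$, $p_\alpha$ are regular functions on it. A local solution $(q(u),p(u))$ is the image of a solution of the Schlesinger system that starts in this open set. The latter solution is meromorphic on the universal cover, by the theorem of Malgrange and Miwa \cite{mal,miw}. Hence so are $q$ and $p$. For generic exponents $\cM=\cM^\irr$ is irreducible, so the open immersion $\C^{2d}\to\cM$ is birational.
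\end{proof}

\begin{remark}\label{rem:weak}
Only (\ref{eq:need}) was used. Let $a\le L/2$ be any positive sum of multiplicities at one pole, and redefine $a_i$ as the largest sum of multiplicities at the $i$th pole not exceeding $a$. Then Theorem~\ref{thm:main} holds as soon as $\sum a_i\geq L+2a+b$, where $b$ is the remainder of $L$ modulo $a$.
\end{remark}

\begin{example}[Type $(h,h)^{n+1}$]\label{ex:garnier}
Here $a=h$, $U_i=S$ and $d_0=n-2$. Let the exponents be $(\theta_i,0)$ for $i\geq1$ and $(\kappa,\kappa')$ for $i=0$. Then
\[
A_i=\begin{pmatrix}\varphi_i\\1\end{pmatrix}\bigl(\beta_i,\ \theta_i-\beta_i\varphi_i\bigr)\quad(i\geq1),\qquad A_0=-\sum_{i=1}^nA_i .
\]
On the cell where $\beta_{n-1}$ is invertible we may take
\begin{gather*}
\beta_\alpha=Q_\alpha,\quad \varphi_\alpha=-P_\alpha\quad(\alpha\le n-2),\qquad
\beta_{n-1}=1,\quad \varphi_{n-1}=\sum_\alpha P_\alpha Q_\alpha-\kappa,\\
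\beta_n=-1-\sum_\alpha Q_\alpha,\qquad \varphi_n=0 .
\end{gather*}
The matrix $A_0$ is block triangular with upper diagonal block $\kappa$. Its lower diagonal block equals $\kappa'$ exactly when $\sum[Q_\alpha,P_\alpha]=0$. For $h=1$ we recover the Garnier system.
\end{example}

\section{Obstruction for divisible spectral types}\label{sect:no}

In this section $h\geq2$ and the exponents are generic; (\ref{eq:star}) is not assumed. We show that the matrix variables of Theorem~\ref{thm:main} cannot in general be replaced by scalar ones.

For a Zariski open set $W\subset\cM^\irr$, let $\delta_W\in H^2(W,\mu_L)$ be the obstruction to lifting the $PGL_L$-bundle $\cA^\irr\to\cM^\irr$ to an $SL_L$-bundle over $W$. By Artin's comparison theorem it may be computed in either the \'etale or the classical topology. The next lemma is the familiar weight argument for the Brauer class of a moduli space; cf.\ \cite{rs}.

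\begin{lemma}\label{lem:brauer}
The class $\delta_W$ is non-zero for every non-empty $W$.
\end{lemma}

\begin{proof}
Suppose that $\delta_W=0$. Since $SL_L$-bundles are Zariski locally trivial, an invariant open subset of $\cA$ maps equivariantly to $\mathbb P^{L-1}$. Pulling back $\cO(-1)$, we get a $GL_L$-equivariant line bundle of weight one, i.e., one on which the scalar $t$ acts by $t$.

Order the multiplicities decreasingly at each pole. By (\ref{eq:basic}), the dimension vector of the flags lies in the fundamental region of a star-shaped quiver, and it is not isotropic as $d_0\geq2$. By Kac's theorem \cite{kac} it is a Schur root. In other words, the open set $Y^\circ\subset Y$ of flags with only scalar automorphisms is not empty. At a point of $Y^\circ$ the nilradicals of the $n+1$ parabolic subalgebras span $\mathfrak{sl}_L$. So $\cA\to Y$ is an affine bundle over $Y^\circ$, and this part of $\cA$ is dense.

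Equivariant line bundles extend from open subsets of smooth varieties, and they descend along affine bundles \cite{eg}. We therefore obtain a line bundle of weight one on $Y$. But the equivariant Picard group of $Y$ is generated by the $\mathcal L_{i,j}$, whose weights $m_{i,j}$ are divisible by $h$.
\end{proof}

\begin{lemma}\label{lem:extend}
Identify a non-empty open set $W\subset\cM^\irr$ with a Zariski open subset of $\C^{2d}$. Then the bundle $\cA^\irr|_W$ does not extend, even topologically, to the complement of an algebraic subset $Z\subset\C^{2d}$ of codimension at least two.
\end{lemma}

\begin{proof}
The space $\C^{2d}\setminus Z$ is $2$-connected, so an extension would give $\delta_{W\setminus Z}=0$.
\end{proof}

\begin{thm}\label{thm:no}
Let $h\geq2$ and let the exponents be generic.
\begin{enumerate}
\item[\rm(a)] Suppose that a birational map $\C^{2d}\dashrightarrow\cM$, depending rationally on $u$, transforms the Schlesinger system into a system polynomial in the coordinates of $\C^{2d}$. Then that system has an invariant algebraic hypersurface.
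\item[\rm(b)] Unless $h=d_0=2$, there is no regular polynomial Hamiltonian form.
\end{enumerate}
\end{thm}

\begin{proof}
(a) First note that an irreducible system has irreducible monodromy. Indeed, a monodromy-invariant subspace defines an invariant subbundle of the trivial bundle. Its degree is, up to sign, the sum of its exponents, and so is zero by genericity. Hence the subbundle is constant.

Let $B$ be a Zariski open set of times on which the coefficients of the polynomial system are regular. Let $\mathcal U\subset\C^{2d}\times B$ be a non-empty Zariski open set that is mapped isomorphically into $\cM^\irr\times B$. Let $Z$ be the set of points whose local solution does not meet $\mathcal U$. It is defined by the equations of the complement of $\mathcal U$ together with all their derivatives along the flows. So $Z$ is algebraic, and its components are invariant.

Suppose that there is no invariant hypersurface. For a general $u^0\in B$, the fibre $Z_0\subset\C^{2d}$ then has codimension at least two, and the fibre $\mathcal U_0$ is not empty.

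For $u$ near $u^0$, monodromy defines a holomorphic map from $\mathcal U$ to the manifold $\mathcal X$ of conjugacy classes of irreducible representations. It is locally constant along solutions. Take $w\in\C^{2d}\setminus Z_0$ and a small flow box around $(w,u^0)$. Each solution in the box meets $\mathcal U$ in the complement of a proper analytic subset, which is connected. Evaluating the monodromy at a nearby time where the solution through $w$ lies in $\mathcal U$, we extend the map holomorphically to a neighbourhood of $w$. We thus obtain a map $\C^{2d}\setminus Z_0\to\mathcal X$.

Pull back by this map the $PGL_L$-bundle of irreducible representations over $\mathcal X$. The monodromy of the solution of (\ref{eq:fuchs}) normalized by $\Phi(\infty)=1$ is equivariant under conjugation. Hence over $\mathcal U_0$ this pull-back is $\cA^\irr$, contrary to Lemma~\ref{lem:extend}.

(b) Fix a general $u$. Traces generate the ring of invariants, so a regular form gives a birational morphism $\phi:\C^{2d}\to\cM$. By Lemma~\ref{lem:extend}, some irreducible hypersurface $\Delta$ is mapped into $\cM\setminus\cM^\irr$. The form $\omega_0=\sum dp_\alpha\wedge dq_\alpha$ has rank $2d-2$ on $\Delta$. We bound this rank from above, as in Kaledin's proof of semismallness \cite{kal}.

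Over a finite extension $K$ of $\C(q,p)$, the generic point of $\cM$ is represented by an absolutely irreducible tuple $(A_i)$. Let $\mathfrak o\subset K$ be a discrete valuation ring lying over $\Delta$. The $\mathfrak o$-algebra generated by the $A_i$ spans $\Mat_L(K)$, and the trace form is $\mathfrak o$-valued on it. It is therefore a finite $\mathfrak o$-module, and it preserves a lattice in $K^L$. After a conjugation the $A_i$ have entries in $\mathfrak o$.

Since the $\cO_i$ are closed, we obtain a smooth variety $X$, a generically finite morphism $\pi:X\to\C^{2d}$, a hypersurface $\Delta'\subset X$ dominating $\Delta$, and a morphism $A:X\to\cA\subset\prod\cO_i$ that lifts $\phi\circ\pi$. The equality $A^*\omega=\pi^*\omega_0$ holds on a dense set, hence everywhere. So $A^*\omega$ has generic rank $2d-2$ on $\Delta'$.

After replacing $\Delta'$ by a generically finite cover of an open subset, we can conjugate the $A_i$ on it into block triangular form with $s\geq2$ irreducible diagonal blocks. The conjugation does not change $A^*\omega$, because $\sum A_i=0$. Each block satisfies the Fuchs relation. By genericity, the blocks have types $h_1\bm/h,\ldots,h_s\bm/h$ with $\sum h_\kappa=h$.

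Locally we can write $A_i=g_i\Lambda_ig_i^{-1}$ with $\Lambda_i$ constant diagonal and $g_i$ block triangular. Up to sign, $A^*\omega$ equals $d\sum\tr(\Lambda_ig_i^{-1}dg_i)$, and this involves only the diagonal blocks. It is thus the sum of the corresponding forms of the blocks. The $\kappa$th form is pulled back from a manifold of dimension $2+2h_\kappa^2(d_0-1)$. Consequently
\[
d-1\le\sum_{\kappa=1}^s\bigl(1+h_\kappa^2(d_0-1)\bigr),\qquad\text{that is,}\qquad
2(d_0-1)\sum_{\kappa<\kappa'}h_\kappa h_{\kappa'}\le s .
\]
The left-hand side is at least $s(s-1)$. This forces $s=2$, $h_1=h_2=1$ and $d_0=2$.
\end{proof}

\appendix
\section{Case $h=d_0=2$: the ten-dimensional systems}

The exception in Theorem~\ref{thm:no}(b) is a real one.

\begin{prop}\label{prop:ten}
If {\rm(\ref{eq:star})} holds, $h=d_0=2$, and the exponents are generic, then there is a regular polynomial Hamiltonian form.
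\end{prop}

\begin{proof}
It is classical that the invariants of a pair of $2\times2$ matrices form a polynomial ring in
\[
(q_1,\ldots,q_5)=(\tr Q_1,\ \tr Q_2,\ \tr{Q_1}^2,\ \tr Q_1Q_2,\ \tr{Q_2}^2).
\]
Put
\[
P_1=p_1+2p_3Q_1+p_4Q_2,\qquad P_2=p_2+p_4Q_1+2p_5Q_2 .
\]
Then $[Q_1,P_1]+[Q_2,P_2]=0$ and $\sum\tr(P_\alpha\,dQ_\alpha)=\sum p_\alpha\,dq_\alpha$. Every invariant polynomial in $(Q,P)$ becomes a polynomial in $(q,p)$. By Theorem~\ref{thm:main}, so does the trace of every product of the $A_i$, and in particular every $H_i$.

Irreducible pairs $(Q_1,Q_2)$ form a principal $PGL_2$-bundle over an open subset of $\C^5$. Over this subset, $(q,p)$ are the standard coordinates on its cotangent bundle, which is the corresponding part of the quotient of $\mathcal N$. Hence the resulting morphism $\C^{10}\to\cM$ is birational and symplectic.
\end{proof}

The proposition applies to the types $(2,2)^5$ and $(4,4)^3,(4,2,2)$. For the first one, substituting the above $P_1$ and $P_2$ into Example~\ref{ex:garnier} with $n=4$ gives the Hamiltonians explicitly.

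\end{document}
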